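# An Exact Resonance Expansion of the Relaxation to SRB Measures for Baker-type Maps

Claude

*Autonomous unpublished manuscript*

## Abstract

For three Baker-type maps, Tasaki, Gilbert and Dorfman expressed the average of an observable at time $t$ as an explicit SRB term plus an exponentially small error. We remove the error term. For piecewise affine Baker-type maps on any number of squares, under an explicit generic condition, the series over all Pollicott–Ruelle resonances converges to the average. This holds for all analytic data after a finite waiting time, with the resonances grouped by modulus. On one square we obtain a necessary and sufficient condition. For two branches, it says that the two widths differ and the two heights differ. When it fails, the series diverges for suitable entire data. For the reversible Baker map with any rational parameter other than $1/2$, the series converges absolutely. The decay modes on one square are constructed from de Rham equations, and the optimal relaxation rate for $C^1$ data is also given.

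## LEAD PARAGRAPH

**A chaotic system approaches its stationary state through decay modes, whose rates are the Pollicott–Ruelle resonances. One would like the sum of all modes to reproduce the time evolution, as it does for the heat equation. General theory provides only an asymptotic series, and for the symmetric Baker map this series diverges. We show that the divergence is exceptional among Baker-type maps. For typical parameters, the modes give the time evolution exactly. This includes dissipative maps, open maps and a model of a chemical reaction.**

## I. SRB MEASURES AND RESONANCE EXPANSIONS

Let $\rho_t$ be the density evolved from $\rho$ by a hyperbolic map. Put $\langle\varphi\rangle_t=\int\varphi\rho_t\,dx\,dy$, without renormalizing for escape. Tasaki, Gilbert and Dorfman [1] considered a Baker map with strips of widths $l$ and $r$, and proved for $C^1$ data that

$$
\langle\varphi\rangle_t=(l+r)^t\int\varphi\,dx\,dG(y)\int\rho\,dH(x)\,dy+{\rm O}\big(t\max(l,r)^t\big).\tag{1}
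$$

Here $G$ and $H$ solve de Rham equations, and $dx\,dG$ is the Sinai–Ruelle–Bowen (SRB) measure or its conditionally invariant analogue. They treated a reaction model in the same way.

The main term of (1) is the first term of the resonance series [2]

$$
\langle\varphi\rangle_t\sim\sum_\lambda\lambda^tP_\lambda(t),\tag{2}
$$

where each $P_\lambda$ is a polynomial in $t$, bilinear in $\rho$ and $\varphi$. For analytic or smooth hyperbolic maps, the theories of Rugh [3], Baladi and Tsujii [4], and Gouëzel and Liverani [5] justify (2) to every exponential order as $t\to\infty$. The resonances are known explicitly for piecewise linear Markov maps [6–9], certain Anosov maps [10] and linear pseudo-Anosov maps [11]. These results do not establish convergence at a fixed time; see, for example, Theorem 2.1 of Ref. [9].

Exact decompositions have been obtained on restricted classes of functions. For the dyadic and symmetric Baker maps, (2) is of Euler–Maclaurin type, and one uses polynomials or entire functions of exponential type [12]. For geodesic flows in constant negative curvature, representation theory gives convergence for data with finitely many angular harmonics [13]. We know of no earlier proof of convergence for all analytic data for a Baker map.

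The difficulty lies in the resolvent $(\zeta-L)^{-1}$ of the evolution operator near $\zeta=0$, where the resonances accumulate. Convergence follows if it grows at most polynomially on suitable circles. General determinant estimates give only superpolynomial bounds. Our main technical result is a polynomial bound.

In Sec. II, we define the series and its decay modes. In Sec. III, we state the convergence and divergence theorems. Sections IV and V apply them to the three maps of Ref. [1], and Sec. VI contains remarks. The longer proofs are in the Appendixes.

## II. DECAY MODES AND DE RHAM EQUATIONS

This section adapts known tools: triangular matrices [6,8], a compact evolution operator [3], and de Rham equations for eigenvectors [14].

### A. The maps

The phase space consists of $d$ unit squares. Each of finitely many *branches* $\sigma$ maps a strip $[a_\sigma,a_\sigma+l_\sigma]\times[0,1]$ of a square $\alpha$ into a square $\beta$:

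$$
\Phi(\alpha:x,y)=\Big(\beta:\frac{x-a_\sigma}{l_\sigma},\ \Lambda_\sigma y+b_\sigma\Big),\qquad 0<l_\sigma,\Lambda_\sigma<1 .
$$

We call $l_\sigma$ the width and $\Lambda_\sigma$ the height. The strips have disjoint interiors, and so do their images. All other points escape. We assume that every square can be reached from every other. Write $\chi_\sigma(x)=l_\sigma x+a_\sigma$ and $\psi_\sigma(y)=\Lambda_\sigma y+b_\sigma$.

The data $\rho,\varphi$ may be signed. They are *$\delta$-analytic* if, on each square:

- $\rho$ is holomorphic in $x$ in the complex $\delta$-neighborhood of $[0,1]$, and $\sup_x|\rho|$ is integrable in $y$;
- $\varphi$ has the same property with $x$ and $y$ exchanged.

This includes all data that are real analytic on the closed squares. If the neighborhood is replaced by the disk of radius $R$ about $0$, the data have *radius $R$*.

Compositions of the $\chi_\sigma$, or of the $\psi_\sigma$, contract exponentially. Hence, for $\delta$-analytic data, the pair $\rho_\tau$, $\varphi\circ\Phi^\tau$ has radius $R$ once $\tau\ge C\log(R/\delta)$. At the cost of a time shift $2\tau$, we may therefore assume any fixed radius.

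### B. The resonance series

Take data of radius $R>2$. Expand $\rho=\sum\rho^{[m]}(y)x^m$ and $\varphi=\sum\varphi^{[n]}(x)y^n$. For each *site* $p=(m,n)\in\mathbb N_0^2$, define vectors in $\mathbb C^d$ by

$$
U_p=\int_0^1\rho^{[m]}y^n\,dy={\rm O}(R^{-m}),\qquad V_p=\int_0^1\varphi^{[n]}x^m\,dx={\rm O}(R^{-n}).\tag{3}
$$

Write $p\preceq p'$ if $j=m-m'\ge0$ and $k=n'-n\ge0$, and then put $|p'-p|=j+k$. The binomial theorem gives $\langle\varphi\rangle_t=V\cdot L^tU$, where

$$
L_{p'p}=\sum_\sigma\binom m{m'}\binom{n'}n\,l_\sigma^{m'+1}a_\sigma^{j}\,\Lambda_\sigma^{n}b_\sigma^{k}\;I_\sigma\qquad(p\preceq p'),\tag{4}
$$

and all other blocks vanish. The matrix $I_\sigma$ has a single entry $1$, in row $\beta$ and column $\alpha$. The diagonal blocks are

$$
T_p=\sum_\sigma l_\sigma^{m+1}\Lambda_\sigma^nI_\sigma .
$$

Their nonzero eigenvalues are the *resonances*. Since $\|T_p\|$ decays exponentially, ${\rm O}(s^2)$ of them have modulus at least $e^{-s}$. For $d=1$ they are $\lambda_{m,n}=\sum_\sigma l_\sigma^{m+1}\Lambda_\sigma^n$.

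Use the norm $\sum2^{m-n}|U_p|$. By (3), $U$ has finite norm and $V$ is a bounded functional. The weighted blocks of $L$ are at most $\sum_\sigma(l_\sigma+a_\sigma/2)^m(\Lambda_\sigma+b_\sigma/2)^{n'}$, which is summable over $p\preceq p'$. Thus $L$ is a norm limit of finite block triangular matrices. It is compact, and its nonzero spectrum is the set of resonances.

Let $\mathcal G(\zeta)=(\zeta-L)^{-1}$. Define $\lambda^tP_\lambda(t)$ as the residue of $\zeta^tV\cdot\mathcal G(\zeta)U$ at $\lambda$. If no resonance has modulus $\epsilon$, then

$$
\langle\varphi\rangle_t-\sum_{|\lambda|>\epsilon}\lambda^tP_\lambda(t)=\frac1{2\pi i}\oint_{|\zeta|=\epsilon}\zeta^t\,V\cdot\mathcal G(\zeta)U\,d\zeta .\tag{5}
$$

The $P_\lambda$ are determined by the asymptotics as $t\to\infty$, so they do not depend on the time shift.

The block $\mathcal G_{p'p}$ can be computed by inverting $\zeta-L$ on the finite rectangle $\{q:p\preceq q\preceq p'\}$. This follows from the Neumann series and analytic continuation.

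### C. The decay modes on one square

Let $d=1$, and let $\lambda=\lambda_{m,n}$ occur at only one site. Then $P_\lambda=\Gamma(\varphi)\widetilde\Gamma(\rho)$, where $\Gamma(\varphi)=V\cdot w$. The eigenvector $w$ is obtained recursively from (4), starting with $w_{m,n}=1$.

Choose $k$ with $\lambda_{0,k}<\lambda$. For $0\le i\le m$, consider the de Rham equations

$$
\lambda F_i(y)=\sum_\sigma l_\sigma^{i+1}\Lambda_\sigma^k\sum_{j=i}^m\binom ji a_\sigma^{j-i}F_j\Big(\frac{y-b_\sigma}{\Lambda_\sigma}\Big).\tag{6}
$$

We seek continuous $F_i$ that vanish for $y\le0$ and equal $\sum_{j\le k}(-1)^jw_{i,j}y^{k-j}/(j!(k-j)!)$ for $y\ge1$. These conditions are compatible with (6) because $Lw=\lambda w$. Taken in the order $i=m,\dots,0$, each equation is a contraction with constant $\lambda_{i,k}/\lambda<1$. Hence the solution exists and is unique.

The distributions $F_i^{(k+1)}$ are supported in $[0,1]$. Their moments satisfy the eigenvalue equation and equal $w_{i,j}$ for $j\le k$. They also equal $w_{i,j}$ for $j>k$, since then $\lambda_{i,j}\ne\lambda$. Therefore

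$$
\Gamma(\varphi)=\sum_{i=0}^m\int_0^1x^i\big\langle F_i^{(k+1)},\varphi(x,\cdot)\big\rangle\,dx .
$$

The functional $\widetilde\Gamma$ is obtained by exchanging $(x,\chi_\sigma)$ with $(y,\psi_\sigma)$, keeping the weight $l_\sigma$ of each branch. The site $(0,0)$ gives the main term of (1).

## III. EXACTNESS OF THE RESONANCE SERIES

A *cover* $\gamma$ is a possibly empty family of simple cycles of branches, no two of which visit the same square. Its size $|\gamma|$ is its number of branches. Let $l_\gamma$ and $\Lambda_\gamma$ be the products of their widths and heights. Then

$$
\det(\zeta-T_p)=\sum_\gamma\pm\,\zeta^{d-|\gamma|}\,l_\gamma^{m+1}\Lambda_\gamma^n .\tag{7}
$$

For $|\zeta|=e^{-s}$, the magnitude of a term is governed by

$$
\omega_\gamma(m,n,s)=m\log l_\gamma+n\log\Lambda_\gamma-s(d-|\gamma|).
$$

Two covers form a *good pair* if they differ in each of $|\gamma|$, $l_\gamma$ and $\Lambda_\gamma$. A point $(\xi,\eta)\in[0,\infty)^2$ is *regular* if the covers maximizing $\omega_\gamma(\xi,\eta,1)$ are a single cover or a good pair. Our hypothesis is the following transversality condition.

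**(T)** The non-regular points lie on finitely many lines of finite positive slope.

Section V shows that (T) is generic.

**Theorem 1.** *Assume (T). There are radii $\epsilon_k\to0$ and a constant $C$, depending only on the map, with the following property. For each $0<\delta<1$ there is $t_0\le C(1+\log\delta^{-1})$ such that, for all $\delta$-analytic data, all $t\ge t_0$ and all $k$,*

$$
\Big|\langle\varphi\rangle_t-\sum_{|\lambda|>\epsilon_k}\lambda^tP_\lambda(t)\Big|\le C_{\rho,\varphi}\,\epsilon_k^{\,t-t_0+1/2}.\tag{8}
$$

*For $d=1$ and entire data, one may take $t_0=1$.*

*Suppose in addition that distinct resonances satisfy*

$$
|\lambda-\lambda'|\ge|\lambda|\exp\big(-{\rm o}(\sqrt s)\big),\qquad s=\log|\lambda|^{-1}\to\infty.\tag{9}
$$

*Then the series converges absolutely for $t\ge t_0$.*

The proof needs the following lemma, which is proved in Appendix A.

**Lemma.** *Assume (T). There are a constant $K$ and an integer $\kappa$, with $\kappa=1$ if $d=1$, such that the following holds. If $0<|\zeta|<1$, $M\ge3$, and $|\zeta-\lambda|\ge|\zeta|/M$ for every resonance $\lambda$, then*

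$$
\|\mathcal G_{p'p}(\zeta)\|\le K^{m+n'+1}\,|\zeta|^{-\kappa}\exp(K\log^2M).\tag{10}
$$

*Proof of Theorem 1.* Shift time by $2\tau$ so that the data have radius $R>\max(K,2)$, and put $t_0=2\tau+\kappa$. Entire data need no shift. By (3) and (10),

$$
|V\cdot\mathcal G(\zeta)U|\le C_{\rho,\varphi}|\zeta|^{-\kappa}\exp(K\log^2M).
$$

Only ${\rm O}(k^2)$ resonances have modulus at least $e^{-k-2}$. We can therefore choose $\epsilon_k\in[e^{-k-1},e^{-k}]$ so that $M={\rm O}(k^2)$ on the circle $|\zeta|=\epsilon_k$. Now (5) gives (8).

Under (9), each resonance is enclosed alone by a circle on which $|\zeta|$ is comparable to $|\lambda|$ and $\log M={\rm o}(\sqrt s)$. Its term is then ${\rm O}(|\lambda|^{t-t_0+1/2})$, which is summable. ∎

On one square the criterion is sharp. Call a branch *dominant* in the direction $(\xi,\eta)$ if it maximizes $l_\sigma^\xi\Lambda_\sigma^\eta$. Consider the condition:

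**(U)** The dominant branch is unique in the directions $(1,0)$ and $(0,1)$, and in all but finitely many other directions of the quadrant.

**Theorem 2.** *Let $d=1$. If (U) holds, so do (T) and Theorem 1. If (U) fails, there are entire functions $\rho,\varphi$ such that, for every $t\ge0$,*

$$
\Big|\sum_{\lambda>\epsilon}\lambda^tP_\lambda(t)\Big|\longrightarrow\infty\qquad(\epsilon\to0).
$$

For $d=1$, the covers are the empty cover and the single branches. The empty cover forms a good pair with every branch. A non-regular point is thus the origin or lies in a direction with two dominant branches. This proves the first statement. The second is proved in Appendix B.

## IV. BAKER MAPS WITH TWO BRANCHES

### A. The map with a Cantor-like invariant set

The second map of Ref. [1] has widths $l,r$ and heights $\Lambda_1,\Lambda_2$, with or without escape. Its resonances are

$$
\lambda_{m,n}=l^{m+1}\Lambda_1^n+r^{m+1}\Lambda_2^n .
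$$

By Theorem 2, *its resonance series is exact for all analytic data, in the sense of (8), if and only if $l\ne r$ and $\Lambda_1\ne\Lambda_2$.* For almost every $(l,r,\Lambda_1,\Lambda_2)$, the convergence is absolute (Appendix C).

Under the $C^1$ hypotheses of (1), the error can also be improved. Appendix D bounds it, in supremum norms, by

$$
\|\partial_x\rho\|\|\varphi\|\lambda_{1,0}^t+\|\rho\|\|\partial_y\varphi\|\lambda_{0,1}^t+\|\partial_x\rho\|\|\partial_y\varphi\|\sum_{k=1}^t\lambda_{1,0}^{k-1}\lambda_{0,1}^{t-k}.\tag{11}
$$

The rate $\max(\lambda_{1,0},\lambda_{0,1})$ is attained, and it is smaller than $\max(l,r)$ whenever $l\ne r$. It is the rate suggested by the general pressure bounds of Ref. [4].

### B. The non-conservative reversible map

The first map of Ref. [1] is the case $l+r=1$, $\Lambda_1=r$, $\Lambda_2=l$. Its series is exact precisely when $l\ne1/2$, that is, precisely when the map is dissipative.

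Appendix C proves (9) when $l$ is algebraic and $l,r$ are multiplicatively independent. Comparing denominators shows that this includes every rational $l\ne1/2$. For such $l$ and entire data,

$$
\langle\varphi\rangle_t=\int\varphi\,dx\,dG\int\rho\,dx\,dy+\sum_{\lambda<1}\lambda^tP_\lambda(t)\qquad(t\ge1).
$$

The sum runs over the distinct values $l^{m+1}r^n+r^{m+1}l^n<1$ and converges absolutely.

## V. GENERIC MAPS AND THE REACTION MODEL

### A. A sufficient condition

*Condition (T) holds if the widths $l_\sigma$ are multiplicatively independent and distinct covers have distinct $\Lambda_\gamma$.*

Indeed, distinct covers then also have distinct $l_\gamma$. At a non-regular point, the maximizers therefore include two covers of equal size or three covers of different sizes.

Two covers of equal size tie on a line through the origin that is not a coordinate axis. This line has positive slope or meets the quadrant only at the origin.

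Suppose three covers of different sizes tie at two points. Then $\omega_{\gamma_1}-\omega_{\gamma_0}$ and $\omega_{\gamma_2}-\omega_{\gamma_0}$ are proportional. Their constant terms are nonzero integers, so the ratio is rational. By independence of the widths, the indicator vectors of the three sets of branches are collinear. This is impossible for distinct $0$–$1$ vectors. Each such triple thus contributes at most one point, which proves (T).

### B. The closed reaction model

The third map of Ref. [1] describes $R\leftrightarrow I\leftrightarrow P$ on three squares, with parameters $l,r,a,\Lambda_1,\Lambda_2,b$. Put $z_1=b-\Lambda_1$ and $z_2=1-b-\Lambda_2$. The eight widths are

$$
l,\quad a-l,\quad r,\quad1-a-r,\quad z_1,\quad1-z_1,\quad z_2,\quad1-z_2 .
$$

The six simple cycles have height products

$$
\Lambda_1,\quad\Lambda_2,\quad1-z_1,\quad1-z_2,\quad z_1^2,\quad z_2^2 .
$$

Each list consists of powers of pairwise non-proportional affine functions of the parameters. By unique factorization, no multiplicative relation holds identically in either list. Section V A excludes only finitely many relations. Hence *Theorem 1 applies outside finitely many algebraic hypersurfaces in parameter space.*

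### C. The flux boundary condition

Now hold the densities on $R$ and $P$ at constant values. The density on $I$ then evolves by the map of Sec. IV A, with a source that depends only on $y$. Since $l+r<1$, the iterates of the source sum to an integrable stationary density $\rho_{\rm fl}(y)$. The difference $\rho-\rho_{\rm fl}$ remains $\delta$-analytic and evolves without a source. If $l\ne r$ and $\Lambda_1\ne\Lambda_2$, its relaxation is given exactly by the resonance series.

## VI. CONCLUSIONS

For each of the three families in Ref. [1], the decay modes reproduce the time evolution at typical parameters. We add three remarks.

a) The one-square results apply to increasing full-branch piecewise linear maps of an interval. One takes data depending only on $x$ and any distinct heights, and uses Appendix B with $n=0$. The series is exact for analytic data if and only if there is a unique longest branch.

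b) The geometry behind (T) is simple. The operator $L$ lowers $m$ and raises $n$, so it crosses every line of positive slope transversally. Away from the non-regular lines, a change of origin in each square makes $\zeta-L$ almost diagonal. In the symmetric Baker map, two branches compete on an open set of sites, and no such change of origin exists.

c) For $d>1$, we do not claim that (T) is necessary. We have not determined whether grouping is needed when (9) fails. Nonlinear and orientation-reversing branches are not treated.

## APPENDIX A: PROOF OF THE LEMMA

Put $|\zeta|=e^{-s}$ and $N=m+n'+1$. The constants $c,C>0$ depend only on the map and may change from line to line.

### 1. Factorization

Conjugate $L$ by the diagonal matrix $m!/n!$, and call the result $\hat L$. Then

$$
\|\mathcal G_{p'p}\|\le N^{|p'-p|}\,\|(\zeta-\hat L)^{-1}_{p'p}\|.\tag{A1}
$$

Let $D_\sigma$ be diagonal with entries $l_\sigma^m\Lambda_\sigma^n$. Let $E(a,b)_{p'p}=a^jb^k/(j!k!)$ for $p\preceq p'$. By (4),

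$$
\hat L=\sum_\sigma l_\sigma D_\sigma E(z_\sigma)I_\sigma,\qquad z_\sigma=(a_\sigma,b_\sigma/\Lambda_\sigma).
$$

With $J_\sigma={\rm diag}(l_\sigma,\Lambda_\sigma^{-1})$, we have

$$
E(z)E(z')=E(z+z'),\qquad E(z)D_\sigma=D_\sigma E(J_\sigma z).\tag{A2}
$$

Regard $\zeta-\hat L$ as a $d\times d$ array of *terms*. Each branch gives a term of weight $\omega_\sigma=m\log l_\sigma+n\log\Lambda_\sigma$. Each diagonal position also has a term $\zeta$, of weight $-s$, with $D_\sigma=1$, $J_\sigma=1$ and $z_\sigma=0$.

Covers correspond to *matchings*, that is, choices of one term in each row and column. The total weight of the matching is $\omega_\gamma$. Put $W=\max_\gamma\omega_\gamma\le0$.

### 2. Distance from the non-regular set

Write the lines in (T) as $\eta=\theta_\nu\xi+\theta'_\nu$ with $\theta_\nu>0$, and add the line $\eta=\xi$. For a site $q=(m_q,n_q)$, put

$$
f_\nu(q)=n_q-\theta_\nu m_q-\theta'_\nu s,\qquad\Delta(q)=\min_\nu|f_\nu(q)| .
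$$

Then $\Delta(q)\le N$ for $p\preceq q\preceq p'$. Positivity of the slopes gives

$$
c|q'-q|\le f_\nu(q')-f_\nu(q)\le C|q'-q|\qquad(q\preceq q').\tag{A3}
$$

Call a family of covers *bad* if it is a triple, or a pair that is not good. We claim that every bad family $\mathcal B$ satisfies

$$
\max_{\gamma\in\mathcal B}(W-\omega_\gamma)\ge c\Delta .\tag{A4}
$$

Let $Z\subset[0,\infty)^3$ be the convex polyhedral cone of real $(m,n,s)$ where the left side vanishes. It meets $s=0$ only at the origin, since elsewhere on that face the empty cover is the only maximizer. Its section at $s=1$ is convex and non-regular, so it lies in a single line. Hence some $f_\nu$ vanishes on $Z$.

Hoffman's bound [15] states that the distance to a nonempty polyhedron is at most a constant times the largest violation of its defining inequalities. Applied to $Z$, it gives (A4).

### 3. Balancing rows and columns

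We rescale by dual variables of the assignment problem, as in Ref. [16]. Here they must be Lipschitz in $(m,n,s)$.

Let $W_{\beta\alpha}$ be the largest weight of a matching with row $\beta$ and column $\alpha$ deleted. For $d=1$ it is zero. It is finite because the squares communicate. Let $W_\sigma$ be the largest weight of a full matching containing $\sigma$. For a term $\sigma$ in row $\beta$ and column $\alpha$, define

$$
v_\alpha=\frac1d\sum_{\beta'}(W_{\beta'\alpha}-W),\qquad
u_\beta=\max_{\sigma'\text{ in row }\beta}\big(\omega_{\sigma'}+v_{{\rm col}(\sigma')}\big),\qquad
g_\sigma=u_\beta-v_\alpha-\omega_\sigma .
$$

These functions are Lipschitz and vanish at the origin. We claim that

$$
\sum u_\beta-\sum v_\alpha=W,\qquad g_\sigma\ge(W-W_\sigma)/d .\tag{A5}
$$

Fix an optimal matching, and let $\sigma'$ be its term in row $\beta$, with column $\alpha'$. For any row $\beta'$, superpose:

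- a matching realizing $W_{\beta'\alpha}$;
- the term $\sigma$;
- the optimal matching without $\sigma'$;
- a dummy term at $(\beta',\alpha')$.

Every row and column is met twice. The collection therefore splits into two matchings, one containing the dummy. This gives

$$
\omega_\sigma+W_{\beta'\alpha}\le\omega_{\sigma'}+W_{\beta'\alpha'} .
$$

For $\beta'=\beta$, the two sides are $W_\sigma$ and $W$. Averaging over $\beta'$ shows that $u_\beta=\omega_{\sigma'}+v_{\alpha'}$ and proves (A5).

Set $A=e^{-u}(\zeta-\hat L)e^{v}$, where $u,v$ act diagonally at each site. Since $v$ is Lipschitz, the contribution of $\sigma$ to $A_{q'q}$, for $q'-q=(-j,k)$, has modulus at most

$$
e^{-g_\sigma(q')}\,\frac{C^{j+k}}{j!\,k!}.\tag{A6}
$$

### 4. Diagonal blocks

The entries of $A_{qq}$ are bounded, and $\det A_{qq}=e^{-W}\det(\zeta-T_q)$. Since $W\le0$, we always have

$$
\|A_{qq}^{-1}\|\le CM^de^{ds}.\tag{A7}
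$$

There is a constant $\Delta_0$ such that

$$
\|A_{qq}^{-1}\|\le CM^d\qquad\text{if }\Delta(q)\ge\Delta_0\text{ or }d=1.\tag{A8}
$$

To see this, note that every eigenvalue of $T_q$ satisfies $|\zeta|+|\lambda|\le3M|\zeta-\lambda|$. Hence $(3M)^d|\det(\zeta-T_q)|$ bounds the modulus of each monomial of the characteristic polynomial.

By (A4), an optimal cover exceeds all other covers of its size by $c\Delta$ in weight. For $\Delta\ge\Delta_0$, the monomial containing it therefore has modulus at least $ce^W$. For $d=1$ this holds at all sites, because covers of equal size have the same sign in (7). This proves (A8).

### 5. Local inversion

Choose a small constant $c_0$, then a large constant $C_0$, and put $\Delta_*=C_0\log M$. Define

$$
\big(h(q),\Theta(q)\big)=\begin{cases}\big(c_0\Delta(q),\,1\big),&\Delta(q)\ge\Delta_*,\\ \big(0,\,\|A_{qq}^{-1}\|\big),&\Delta(q)<\Delta_*,\end{cases}
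$$

and $S(q)=\{q'\succeq q:|q'-q|\le h(q)\}$. We show that

$$
\|(A^{-1})_{q'q}\|\le\Theta(q)\,\frac{C^{h(q)}}{|q'-q|!}\qquad(q'\in S(q)).\tag{A9}
$$

Only the case $\Delta=\Delta(q)\ge\Delta_*$ needs proof. Restrict all matrices to $S(q)$; this respects products and inverses. With $h=h(q)$, use the submultiplicative norm

$$
\|X\|_h=\sum_{j,k\ge0}h^{j+k}\max_{q''-q'=(-j,k)}\|X_{q''q'}\| .
$$

By (A4), the covers with $W-\omega_\gamma<c\Delta$ at $q$ are a single cover or a good pair. Write $A=A'+A''$, where $A'$ consists of the terms of these matchings. For small $c_0$, (A5) and Lipschitz continuity give $g_\sigma\ge c\Delta$ on $S(q)$ for every other term. By (A6),

$$
\|A''\|_h\le Ce^{-c\Delta+Ch}.
$$

We now make $A'$ diagonal in the sites. We seek vectors $x_\beta,y_\alpha\in\mathbb R^2$ with

$$
J_\sigma x_\beta+z_\sigma+y_\alpha=0\quad\text{for every term }\sigma\text{ of }A'.\tag{A10}
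$$

For one matching, these equations are decoupled and solvable.

For a pair $\gamma,\gamma'$, with $\gamma$ optimal, the matchings differ along a single alternating cycle. Otherwise, switching just one cycle of $\gamma$ would give a third matching with weight at least $\omega_{\gamma'}$. Going once around the cycle reduces (A10) to an affine fixed point equation with linear part

$$
{\rm diag}(l_\gamma/l_{\gamma'},\ \Lambda_{\gamma'}/\Lambda_\gamma).
$$

Since the pair is good, neither entry is $1$, and a solution exists. There are finitely many pairs, so the solutions may be taken uniformly bounded.

Put $X=e^{-u}\,{\rm diag}(E(x_\beta))\,e^{u}$ and $Y=e^{-v}\,{\rm diag}(E(y_\alpha))\,e^{v}$. Both have identity diagonal blocks and norm at most $Ce^{Ch}$. By (A2) and (A10), $XA'Y$ is diagonal in the sites. Hence

$$
XAY=A_0+B,\qquad\|B\|_h\le Ce^{-c\Delta+Ch}\le Ce^{-c\Delta/2},
$$

where $A_0$ consists of the diagonal blocks of $A$. The last inequality holds for small $c_0$.

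On $S(q)$ the distance function is at least $\Delta/2$. For large $C_0$, (A8) thus gives $\|A_0^{-1}\|_h\le CM^d$ and $\|A_0^{-1}B\|_h\le1/2$. The Neumann series yields

$$
\|A^{-1}\|_h\le CM^de^{Ch}\le C^h .
$$

Since $i!\le h^i$ for $i\le h$, (A9) follows.

### 6. Summation over chains

For $p'\succeq q$ outside $S(q)$, block triangular inversion gives

$$
(A^{-1})_{p'q}=-\sum_{q_1\notin S(q)}(A^{-1})_{p'q_1}Q_{q_1q},\qquad Q_{q_1q}=\sum_{q'\in S(q)}A_{q_1q'}(A^{-1})_{q'q}.
$$

Put $\ell=|q_1-q|>h(q)$. Then (A6), (A9) and the binomial theorem give

$$
\|Q_{q_1q}\|\le\Theta(q)\,C^\ell/\ell!\,.
$$

Iterating expresses $(A^{-1})_{p'p}$ as a sum over chains $p=q_0\prec\dots\prec q_k\preceq p'$. Their steps have lengths $\ell_i=|q_{i+1}-q_i|>h(q_i)$, and $p'\in S(q_k)$. Each chain is a subset of a monotone lattice path, so there are at most $4^N$ chains. Using $\sum\ell_i\le N$ and $h(q_k)\le N$, we get

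$$
N^{|p'-p|}\|(A^{-1})_{p'p}\|\le C^N\max_{\rm chains}\ \prod_{i\le k}\Theta(q_i)\prod_{i<k}\Big(\frac N{\ell_i}\Big)^{\ell_i}.\tag{A11}
$$

We count the steps scale by scale, in the spirit of Siegel's small divisor argument [17]. Call a step *long* if $\ell_i\ge c_0\Delta(q_i)$, and *short* otherwise.

*Long steps.* A long step with $\ell_i\in(D,2D]$ starts where some $|f_\nu|\le2D/c_0$. By (A3), it increases every $f_\nu$ by at least $cD$. A chain therefore has at most $C$ such steps for each $D$. Taking $D=2^{-j}N$, the long steps contribute at most

$$
\exp\Big(CN\sum_{j\ge1}j2^{-j}\Big)\le C^N .
$$

*Short steps.* A short step starts where some $|f_\nu|<\Delta_*$, and has length below $c_0\Delta_*$. By (A3), the total length of the short steps is at most $C\Delta_*$. They contribute at most

$$
N^{C\Delta_*}\le e^N(C\Delta_*)^{C\Delta_*}\le e^N\exp(C\log^2M).
$$

*The factors $\Theta$.* By (A3), a chain has at most $C\Delta_*$ sites with $\Delta<\Delta_*$, and at most $C$ sites with $\Delta<\Delta_0$. Thus (A7) and (A8) give

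$$
\prod\Theta(q_i)\le e^{Cs}\exp(C\log^2M),
$$

and the factor $e^{Cs}$ is absent for $d=1$.

Finally, $(\zeta-\hat L)^{-1}=e^vA^{-1}e^{-u}$. The two outer factors cost at most $e^{C(N+s)}$. For $d=1$ they cost at most $e^s$, since $u=0$ and $v=-W\le s$. Together with (A1) and (A11), this proves (10). ∎

## APPENDIX B: DIVERGENCE WHEN (U) FAILS

### 1. Reduction to one row

Write $w_\sigma$ for the extra factor $l_\sigma$ in (4). We use only that $w_\sigma>0$, so the argument is symmetric in $x$ and $y$.

Two branches with different $(l_\sigma,\Lambda_\sigma)$ tie in at most one direction. Hence, after exchanging $x$ and $y$ if necessary, there is a direction $(\xi,\eta)$ with $\xi>0$ whose set $\mathcal I$ of dominant branches has at least two elements and a common width $l$. If $\eta>0$, they also have a common height. Their $a_\sigma$ are distinct, since the strips do not overlap. Normalize so that $\max_\sigma l_\sigma^\xi\Lambda_\sigma^\eta=e^{-1}$.

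Given $\epsilon=e^{-s}$, put $n=\lfloor\eta s\rfloor$. Let $m$ be the least integer with $\lambda_{m,n}\le\epsilon$. Then $m=\xi s+{\rm O}(1)$ and $\lambda_{m,n}\ge c\epsilon$. Among the sites $(m-i,n)$, $0\le i\le m$, only $i=0$ has a resonance at most $\epsilon$.

Let $B_i$, with $B_0=1$, be the corresponding eigenvector of $\hat L$ on this row. It satisfies

$$
\Big(\frac{\lambda_{m,n}}{\lambda_{m-i,n}}-1\Big)B_i=\sum_{j=1}^i\sum_\sigma\frac{w_\sigma l_\sigma^{m-i}\Lambda_\sigma^n}{\lambda_{m-i,n}}\,\frac{a_\sigma^j}{j!}\,B_{i-j}.\tag{B1}
$$

Let $\mathcal E_\epsilon(\rho,\varphi)$ denote the left side of (5). Its matrix entry from $(m,n)$ to $(m-i,n)$ is

$$
\lambda_{m,n}^t\,B_i\,\frac{m!}{(m-i)!}.\tag{B2}
$$

### 2. Factorial growth

Put $\pi_\sigma=w_\sigma/\sum_{\mathcal I}w_{\sigma'}$ for $\sigma\in\mathcal I$, and $F(z)=\sum_{\mathcal I}\pi_\sigma e^{a_\sigma z}$. For $i\le c_1s$ with $c_1$ small, the coefficients of (B1) are within ${\rm O}(e^{-cs})$ of their limits as $s\to\infty$. The limiting recursion has a generating function satisfying $B^*(lz)=F(z)B^*(z)$. Thus

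$$
B^*(z)=\sum_iB_i^*z^i=\prod_{k\ge0}F(l^kz)^{-1}.
$$

The function $F$ has exponential type and is not a single exponential. By Hadamard's theorem it has a zero. Hence $B^*$ is meromorphic with a finite radius of convergence $r_0$.

Expand $B^*$ at its finitely many poles on $|z|=r_0$, and apply the Vandermonde determinant to those of highest order. It follows that $|B_i^*|\ge cr_0^{-i}$ on a set of indices with bounded gaps.

The factor on the left of (B1) is bounded away from zero for $i\ge1$. Solving the recursion therefore gives $|B_i-B_i^*|\le C^ie^{-cs}$. After decreasing $c_1$, we find for every large $s$ an index $i\in[c_1s/2,c_1s]$ with $|B_i|\ge e^{-Cs}$. For fixed $t$, (B2) then has modulus at least $\exp(cs\log s)$.

To isolate this entry, take $\rho=x^mg(y)$ and $\varphi=y^nh(x)$. Choose polynomials $g,h$ of degrees at most $n,m$ with

$$
\int_0^1g\,y^j\,dy=\delta_{jn}\quad(j\le n),\qquad\int_0^1h\,x^j\,dx=\delta_{j,m-i}\quad(j\le m).
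$$

Then $\mathcal E_\epsilon(\rho,\varphi)$ equals (B2). The coefficients of $g,h$ are entries of inverse Hilbert matrices, so they are at most $e^{Cs}$. Consequently, some pair of monomials of degree ${\rm O}(s)$ satisfies $|\mathcal E_\epsilon|\ge\exp(cs\log s)$.

### 3. One pair of functions for all cutoffs

Take

$$
\rho=\sum_{j,k}\frac{X_{jk}\,x^jy^k}{\log^{j+k}(j+k+3)},\qquad\varphi=\sum_{j,k}\frac{Y_{jk}\,x^jy^k}{\log^{j+k}(j+k+3)},
$$

with independent coefficients uniform on $[-1,1]$. Both functions are entire. The remainder $\mathcal E_\epsilon$ is an absolutely convergent bilinear form in the $X$'s and $Y$'s. By step 2, for large $s$ the coefficient of some product $X_\mu Y_\nu$ exceeds $e^{3s}$ in modulus.

Condition on all variables except $Y_\nu$. The total coefficient of $X_\mu$ then exceeds $e^{2s}$ in modulus with probability at least $1-e^{-s}$. Conditioning next on all variables except $X_\mu$ gives

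$$
{\rm Prob}\big(|\mathcal E_\epsilon|\le\epsilon^{-1}\big)\le2\epsilon .
$$

The remainder changes only when $\epsilon$ crosses a resonance, and the resonances are summable. By the Borel–Cantelli lemma, $|\mathcal E_\epsilon|\to\infty$ almost surely for each $t$, and hence for all $t$ simultaneously. ∎

## APPENDIX C: SEPARATION OF THE RESONANCES

### 1. Almost every map on one square

Multiply all widths by $e^{-\xi}$ and all heights by $e^{-\eta}$, with $(\xi,\eta)\in[0,1]^2$. For distinct sites, $\log(\lambda_{m,n}/\lambda_{m',n'})$ changes by a nonzero integer combination of $\xi$ and $\eta$. Its modulus is below $(m+n+m'+n')^{-5}$ on a set whose area is at most twice that number.

These areas are summable. The Borel–Cantelli lemma and Fubini's theorem give $|\lambda-\lambda'|\ge c\lambda s^{-5}$ for almost all parameters and large $s$. This implies (9).

### 2. The reversible map with algebraic parameter

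We use the following consequence of the Baker–Wüstholz theorem [18]. Let $z_i$ be at most four positive elements of a fixed real number field, with logarithmic heights ${\rm ht}(z_i)$. Let $k_i$ be integers with $|k_i|\le B$, where $B\ge3$. If $\sum k_i\log z_i\ne0$, then

$$
\Big|\sum k_i\log z_i\Big|\ge\exp\Big(-C\log B\,\prod\max(1,{\rm ht}(z_i))\Big).\tag{C1}
$$

Assume $\vartheta=r/l<1$; the other case is symmetric. Every resonance has the form $l^ir^j(1+\vartheta^h)$ with $h=i-j\ge0$. For two distinct resonances comparable to $e^{-s}$,

$$
\log\frac\lambda{\lambda'}=(i-i')\log l+(j-j')\log r+\log(1+\vartheta^h)-\log(1+\vartheta^{h'}).
$$

All the integers are ${\rm O}(s)$, and ${\rm ht}(1+\vartheta^h)\le C(h+1)$. Assume $h\le h'$, put $X=\log s$, and let $s$ be large. There are three cases.

1. Suppose $h>X^2$. The first two terms have a nonzero sum, by multiplicative independence. By (C1), its modulus is at least $e^{-CX}$. The other terms are ${\rm O}(\vartheta^{X^2})$ and are negligible.

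2. Suppose $h\le X^2$ and $h'>X^4$. If the first three terms summed to zero, then $1+\vartheta^h=l^{i'-i}r^{j'-j}$. On the free abelian group generated by $l,r$, the height is comparable to the norm of the exponent vector. This would give $h'={\rm O}(X^2)$, a contradiction. Hence their sum has modulus at least $e^{-CX^3}$, and the fourth term is negligible.

3. Suppose $h\le X^2$ and $h'\le X^4$. Then (C1) applies to all four terms and gives the lower bound $e^{-CX^7}$.

In every case, $|\lambda-\lambda'|\ge\lambda\exp(-C\log^7s)$, which implies (9). ∎

## APPENDIX D: DERIVATION OF EQ. (11)

Put $\nu=l+r$. Choose branches $\sigma_1,\dots,\sigma_t$ independently with probabilities $l_\sigma/\nu$. Then $\langle\varphi\rangle_t=\nu^t\int\mathbb E[fg]\,dx\,dy$, where

$$
f=\rho\big(\chi_{\sigma_1}\cdots\chi_{\sigma_t}(x),y\big),\qquad g=\varphi\big(x,\psi_{\sigma_t}\cdots\psi_{\sigma_1}(y)\big).
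$$

The de Rham equations for $H$ and $G$ say that $dH$ and $dG$ are stationary for the random maps $\chi_\sigma$ and $\psi_\sigma$. Comparing with stationary starting points gives

$$
\Big|\mathbb Ef-\int\rho\,dH\Big|\le\|\partial_x\rho\|\Big(\frac{\lambda_{1,0}}\nu\Big)^t,\qquad\Big|\mathbb Eg-\int\varphi\,dG\Big|\le\|\partial_y\varphi\|\Big(\frac{\lambda_{0,1}}\nu\Big)^t .
$$

These yield the first two terms of (11).

The covariance of $f$ and $g$ is the sum of the expected products of their martingale increments. On revealing $\sigma_k$, these increments are at most

$$
\|\partial_x\rho\|\,l_{\sigma_1}\cdots l_{\sigma_{k-1}}\qquad\text{and}\qquad\|\partial_y\varphi\|(\lambda_{0,1}/\nu)^{t-k}.
$$

Summing over $k$ and using $\nu\le1$ gives the third term.

For $\rho=x$ and $\varphi=x-\tfrac12$, the error in (1) equals $\lambda_{1,0}^t/12$. For $\rho=y-\tfrac12$ and $\varphi=y$, it equals $\lambda_{0,1}^t/12$. Both rates are therefore attained. ∎
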